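\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bx}{\mathbf x}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\Nm}{\operatorname{N}}

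\title[Primes in shifted quadratic forms and norm forms]{Primes represented by shifted quadratic forms and norm forms: asymptotics and uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an asymptotic formula for the number of distinct primes up to $N$ that lie in a given residue class and are primitively represented by a shifted binary quadratic form $Bf(x,y)+A$. The discriminant, the modulus, $A$ and $B$ may be as large as any fixed power of $\log N$. While the class number is below $(\log N)^{(\log 2)/2-\varepsilon}$, the count is asymptotic to $N/(\log N)^{3/2}$ times an explicit product of local densities. This threshold is optimal, and we find the power of $\log N$ beyond it. We also prove an asymptotic formula for fixed shifted norm forms of every degree, and hence for nondegenerate quadratic polynomials in two variables.
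\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a primitive integral binary quadratic form of nonsquare discriminant $D$, positive definite if $D<0$. Given integers $A\ne0$, $B,m\ge1$ and $\ell$, let $\pi_f(N)$ be the number of primes $p\le N$ such that $p\equiv\ell\pmod m$ and $p=Bf(x,y)+A$ with $(x,y)=1$. Each prime is counted once. Fuchs, Hsu, Rickards, Schindler and Stange \cite[Theorem 1.1]{FHRSS} showed that $\pi_f(N)\gg N/(\log N)^{3/2}$ when the parameters are fixed and
\begin{equation}\label{old}
(A,B)=1,\qquad (m,2BD\ell(\ell-A))=1,\qquad 2\mid AB\ \text{ or }\ D\not\equiv5\!\!\pmod 8 .
\end{equation}
We replace their bound by an asymptotic formula, assume only the necessary local conditions, and let all the parameters grow.

Write $L=\log N$ and $M=8|AD|Bm$. Let $\sigma_p$ be the Haar measure of
\[
\cV_p=\{f(\bx):\ \bx\in\Z_p^2\setminus p\Z_p^2,\ \ Bf(\bx)+A\in\Z_p^\times\cap(\ell+m\Z_p)\},
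\]
and put, with the primes taken in increasing order,
\[
\fS=\prod_p\sigma_p\Big(1-\frac1p\Big)^{-3/2},\qquad
s_M(n)=\frac M{\varphi(M)}\prod_{p\nmid M}\Big(1-\frac1{(p-1)^2}\Big)\prod_{p\mid n,\ p\nmid M}\frac{p-1}{p-2}.
\]
Let $\cR$ be the set of $n\ge1$ that are primitively represented by $f$ and satisfy $(Bn+A,M)=1$ and $Bn+A\equiv\ell\pmod m$. Let $h$ be the order of the proper class group of discriminant $D$.

\begin{theorem}\label{main}
Fix $C,\varepsilon>0$. The following hold uniformly as $N\to\infty$, provided that $|A|,B,|D|,m\le L^C$ and $\fS\neq0$.
\begin{enumerate}
\item We have
\[
\pi_f(N)=\frac{1+o(1)}{\log N}\sum_{n\in\cR,\ n\le N/B}s_M(n).
\]
\item If $h\le L^{(\log2)/2-\varepsilon}$, and in particular if $|D|\le L^{\log 2-3\varepsilon}$, then for some $c=c(C,\varepsilon)>0$,
\[
\pi_f(N)=\frac{2\,\fS}{B\sqrt\pi}\,\frac N{(\log N)^{3/2}}\big(1+O(L^{-c})\big).
\]
\item If $(m,D)=1$ and $h=L^\tau$, then
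\[
\pi_f(N)=\frac{\fS N}B(\log N)^{\vartheta(\tau)-2+o(1)},\qquad \vartheta(\tau)=\min_{0\le s\le1}(2^{s-1}-s\tau).
\]
\end{enumerate}
\end{theorem}

If $\fS=0$ then $\pi_f(N)\le1$, and \eqref{old} implies $\fS>0$; see Lemma~\ref{local}. Since $\vartheta(\tau)<1/2$ for $\tau>(\log2)/2$, the threshold in (2) cannot be raised. Beyond it we do not put the sum in (1) into closed form.

Without primitivity or congruences, the order of magnitude for a fixed form is due to Iwaniec \cite{Iw72}. Jiang, Lau and L\"u \cite{JLL} recently proved Motohashi's conjectured asymptotic for $x^2+y^2+1$. Hughes \cite{Hu} treated $x^2+y^2+A$ for fixed $A$, with relative error $O(L^{-1/4+\varepsilon})$, as a case of a theorem on multiplicative functions at shifted primes. For growing negative discriminants, Bourgain and Fuchs \cite{BF} stated the lower bound $N/L^{3/2+\varepsilon}$ when $|D|\le L^{\log2-\varepsilon}$ and $A$ is fixed. It is pointed out in \cite{FHRSS} that this rests on a count of squarefree shifted primes, which is supplied there only for fixed $D$. The exponent in (3) corresponds to the one found for represented integers by Blomer and by Blomer and Granville; see \cite{BG}.

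\subsection{Methods}
In place of the half-dimensional sieve we use the determinant method of \cite{OAI}, developed further in \cite{LWW,JLL,Hu}. Its moment argument has precursors in \cite{HR,Pi}. The determinant graph, its Diophantine tests, the random lines and the treatment of the major arcs come from that line of work, and a tensor product bound for the moments appears in \cite{Hu}. Our Theorem~\ref{mean} is a form of \cite[Theorem 12]{Hu} that is uniform in the shift. We prove it in full, so no statement from these preprints is assumed.

The method applies to weights that factor over certain small primes. Representability by $f$ does not factor in this way, and beyond the threshold it is not close to representability by the genus either. We trap its indicator between two polynomials in a representation count, and these do factor after expansion in class group characters. The two polynomials are close on average by a moment estimate for random subset sums, in the spirit of Erd\H os--R\'enyi \cite{ER} and Erd\H os--Hall \cite{EH}.

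\subsection{Forms of higher degree}
Let $\mathcal K$ be a number field, or a finite product of number fields, with $\Q$-basis $\omega_1,\dots,\omega_r$, where $r\ge2$. A \emph{norm form} is a nonzero rational multiple of $\Nm(x_1\omega_1+\dots+x_r\omega_r)$. Let $\delta$ be the density of the rational primes that lie under a prime of degree one of $\mathcal K$.

\begin{theorem}\label{norm}
Let $F$ be a norm form and $\alpha\in\Q^\times$. Let $\cX$ be a union of residue classes in $\Z^r$ to some modulus, or the set of primitive vectors in such a union, and let $F+\alpha$ be integer-valued on $\cX$. Suppose that for every $q\geq 1$ there is $\bx\in\cX$ with $F(\bx)>0$ and $(F(\bx)+\alpha,q)=1$. Then there are $c_0,c>0$ such that
\[
\#\{p\le N:\ p=F(\bx)+\alpha\text{ for some }\bx\in\cX\}=\big(c_0+O(L^{-c})\big)\frac N{(\log N)^{2-\delta}}.
\]
\end{theorem}

If the hypothesis fails, there are plainly only finitely many such primes. A congruence condition on $p$ can be built into $\cX$. The corresponding problem for integers was solved by Odoni \cite{Od}. In degree two we obtain an asymptotic form of Iwaniec's theorem \cite{Iw74}.

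\begin{corollary}
Let $g\in\Z[x,y]$ be a quadratic polynomial with no fixed prime divisor that defines a nonsingular conic. Suppose that its quadratic part has discriminant $D\ne0$ and is not negative definite. The number of primes up to $N$ represented by $g$ is asymptotic to $c_gN/\log N$ if $D$ is a square, and to $c_gN/(\log N)^{3/2}$ otherwise, where $c_g>0$.
\end{corollary}

Indeed, completing the square gives $g=F(Dx+x_0,Dy+y_0)+\alpha$ with $x_0,y_0\in\Z$, $\alpha\ne0$ and $F$ a norm form.

\subsection{Application to Apollonian packings}
Take a circle of curvature $a\ne0$ in a primitive integral Apollonian packing. Its neighbours have as curvatures the primitive values of $f_a-a$, where $f_a$ has discriminant $-4a^2$ \cite{Sa,FHRSS}. Here the shift grows with the discriminant. Theorem~\ref{main} counts the distinct prime curvatures up to $N$ among these neighbours whenever $|a|=L^\tau$ with $\tau$ bounded. There are $N(\log N)^{\vartheta(\tau)-2+o(1)}$ of them, and the explicit formula (2) holds for $\tau\le(\log2)/2-2\varepsilon$.

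\subsection{Paper structure}
Section~\ref{s2} collects what we need about classes and genera. Section~\ref{s3} compares the primes with their local model. Theorems~\ref{main} and~\ref{norm} are proved in Sections~\ref{s4} and~\ref{s5}, and Section~\ref{s6} treats the local densities.

An estimate involving $C'$ holds for every fixed $C'$, with an implied constant depending on it. The letter $c$ denotes a small positive constant. Implied constants are ineffective. We write $n\sim U$ for $U<n\le2U$. Standard tools used without reference, such as the fundamental lemma, the large sieve and mean value theorems, are in \cite{IK}.

\section{Representability by the genus and by one form}\label{s2}

We begin with two classical results. The first is the Siegel--Walfisz theorem for Hecke characters \cite{Go,Mi}. Let $\psi$ be a ray class character of a quadratic field or of a fixed number field. If the discriminant and the norm of the modulus are at most $(\log t)^{C'}$ in size, then
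\begin{equation}\label{SW}
\sum_{\Nm\mathfrak p\le t}\psi(\mathfrak p)=1_{\psi=1}\operatorname{li}(t)+O\big(t(\log t)^{-C'}\big).
\end{equation}
The second is a uniform Selberg--Delange theorem.

\begin{lemma}[{see \cite[Theorem 13.2]{Ko}}]\label{SD}
Let $g$ be multiplicative and bounded in modulus by the divisor function $\tau_2$. Suppose that, for every $\eta>0$, we have $\sum_{p\le t}g(p)\log p=\kappa t+O_{\eta}(t(\log t)^{-C'})$ when $t\ge\exp(L^\eta)$. Then, for $\log x\asymp L$,
\[
\sum_{n\le x}g(n)=\frac{x(\log x)^{\kappa-1}}{\Gamma(\kappa)}\prod_p\Big(1-\frac1p\Big)^\kappa\sum_{j\ge0}\frac{g(p^j)}{p^j}+O(xL^{\Re\kappa-3/2}).
\]
If $\kappa=0$, the sum is $O(xL^{-C'})$.
\end{lemma}

Now assume the hypotheses of Theorem~\ref{main}. We use composition and genus theory as in \cite[Chapters 9 and 14]{Ca}. Write the class group $G$ additively. Its genera are the cosets of $2G$, and $|G[2]|=L^{o(1)}$. Let $\Sigma(n)=-\Sigma(n)$ be the set of classes that primitively represent $n\geq 1$. For coprime $n,n'$, the form $[nn',b,c]$ is the composite of $[n,b,n'c]$ and $[n',b,nc]$, so
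\[
\Sigma(nn')=\Sigma(n)+\Sigma(n').
\]
For $p\nmid D$, the set $\Sigma(p^j)$ is empty if $p$ is inert and has the form $\{\pm jg_p\}$ if $p$ splits. Counting square roots of $D$ modulo $4p^j$ gives $|\Sigma(p^j)|\ll p^{j/2}$ in all cases.

Map each ideal of $\Q(\sqrt D)$ prime to $M$ to its class and its norm modulo $M$. The image $\widetilde G\subset G\times(\Z/M)^\times$ is a quotient of the narrow ray class group modulo $M$. The residues that occur are the $u$ with $(\frac Du)=1$. The classes over such a $u$ lie in one genus $\Gamma_u$. They fill it, because $\mathfrak a/\bar{\mathfrak a}$ has class $2[\mathfrak a]$ and norm $1$. Thus $|\widetilde G|=hML^{o(1)}$.

Let $d$ be composed of primes dividing $M$, and let $u\in(\Z/M)^\times$. Call $(d,u)$ \emph{admissible} if $du\in\cV_p$ for all $p\mid M$. This is well defined since $1+M\Z_p$ consists of squares. Every element of $\cR$ is $dn$, with $n\equiv u\pmod M$, for a unique admissible pair. By Lemma~\ref{local} and Siegel's theorem,
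\begin{equation}\label{sigma}
\sigma:=\prod_{p\mid M}\sigma_p=\sum_{(d,u)\text{ admissible}}\frac1{dM}\ge M^{-3},\qquad \fS=\sigma L^{o(1)}.
\end{equation}

\begin{lemma}\label{target}
Let $(d,u)$ be admissible. Then $(\frac Du)=1$, and the symmetric set $T=\Gamma_u\cap(\{\pm[f]\}+\Sigma(d))$ is nonempty. For $n\equiv u\pmod M$, we have $dn\in\cR$ if and only if $\Sigma(n)$ meets $T$.
\end{lemma}

\begin{proof}
Take a prime $q\equiv u\pmod M$. Then $f$ represents $dq$ over $\mathbb R$, and primitively over $\Z_p$ for all $p\ne q$. By Hilbert reciprocity it represents $dq$ over $\Q_q$, so $q$ splits. Hence $dq$ is primitively represented everywhere locally, and so by a form in the genus of $f$. This gives $T\ne\emptyset$. The last assertion follows from $\Sigma(dn)=\Sigma(d)+\Sigma(n)$.
\end{proof}

\section{Comparing the primes with their local model}\label{s3}

The notation of this section is independent of the quadratic form.

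\subsection{Set-up}
Fix a large integer $K$ and put $\eta=1/(20K)$. Implied constants may depend on $K$. For $1\le i\le K$ let $Y_i$ run over the powers of $2$ with
\[
L^{(2i-1)\eta}\le\log Y_i\le L^{2i\eta},
\]
and let $I_i$ be the union of the intervals $(Y_i,2Y_i]$. An integer is \emph{marked} if it has a prime factor in every $I_i$. Arithmetic functions vanish off the positive integers.

\begin{proposition}\label{transfer}
Fix $C\geq 1$ and $K\ge K_0(C)$. Let $1\le|A|,B,E,M\le L^C$ be integers such that every prime factor of $2ABE$ divides $M$. Let $(u,M)=1$, and suppose that $(Bn+A)/E$ is an integer prime to $M$ for all $n\equiv u\pmod M$. Let $F,\xi,\gamma$ be functions bounded by $1$ such that
\[
F(p_1\cdots p_Kv)=\xi(p_1)\cdots\xi(p_K)\gamma(v)\qquad(p_i\in I_i,\ p_i\nmid v).
\]
Suppose also that
\begin{equation}\label{SWxi}
\sum_{p\le t}\xi(p)\chi(p)\ll tL^{-C'}\qquad(t\ge\exp(L^\eta))
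\end{equation}
for all Dirichlet characters $\chi$ of modulus at most $L^{C'}$ whose conductor has a prime factor not dividing $M$. Then, for $N^{2/3}\le x\le N^2$,
\[
\sum_{\substack{n\le x\text{ marked}\\ n\equiv u\ (M)}}F(n)\Big(\Lambda\Big(\frac{Bn+A}E\Big)-s_M(n)\Big)\ll xL^{-C}.
\]
\end{proposition}

For one choice of $Y_1,\dots,Y_K$, let $\cP_i$ be the set of primes $p\sim Y_i$. Put $\cA=\cP_1\cdots\cP_K$ and $Y=Y_1\cdots Y_K$. Then $\log Y\ll L^{1/10}$, $|\cA|\gg YL^{-K/10}$ and $LY_1\cdots Y_{i-1}=Y_i^{o(1)}$. Let $\Lambda_y(n)=\prod_{p\le y}\frac p{p-1}1_{p\nmid n}$.

\begin{theorem}\label{mean}
Fix $C\geq 1$ and $K\ge20(C+5)$. Let $1\le|A|,E\le L^C$, $y=L^{C+3}$, $N^{1/2}\le H\le N^3$ and $|\xi_a|\le1$. Then
\[
\sum_{v\sim H}\Big|\sum_{a\in\cA}\xi_a(\Lambda-\Lambda_y)\Big(\frac{av+A}E\Big)\Big|^2\ll H|\cA|^2L^{-C}.
\]
\end{theorem}

\begin{proof}[Deduction of Proposition~\ref{transfer}]
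Let $\omega_i(v)$ count the primes of $I_i$ dividing $v$. Give a factorization $n=av$, with $a=p_1\cdots p_K$ and $p_i\in I_i$, the weight $\prod_i(1+\omega_i(v))^{-1}$. The weights of any $n$ sum to at most $1$. They sum to exactly $1$ if $n$ is marked and has no repeated prime factor in $\bigcup I_i$. The $n$ with such a repeated factor, and the terms with $v\le N^{1/2}$, contribute $O(xL^{-C'})$.

Cut the range of $v$ into intervals $(H,H+HL^{-C-2}]$ and replace $av\le x$ by $a\le x/H$, at a cost $O(xL^{-C})$. Fix the class of $a$, and hence of $v$, modulo $M$. For each choice of the $Y_i$ there remain $O(L^{2C+3})$ sums in which the conditions on $a$ and $v$ are separate and $HY\le x$. The sum of $|\cA|/Y$ over all choices is $O((\log L)^K)$. It therefore suffices to bound each sum by $O(H|\cA|L^{-3C-4})$. Cauchy's inequality and Theorem~\ref{mean}, applied to the variable $Bv$ with $10C+10$ in place of $C$, allow us to replace $\Lambda$ by $\Lambda_y$ with $y=L^{10C+13}$.

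Fix $v$ and $p_1,\dots,p_{K-1}$. The factor $\Lambda_y$ removes one reduced class for $p_K$ modulo each prime $p\le y$ with $p\nmid Mv$. Replace this condition by the upper weights of the fundamental lemma, of level $R=\exp((\log L)^3)$. The error is at most the difference of the upper and lower sieves summed over all integers of size $Y_K$, which is $O(Y_KL^{-C'})$. The main term of the sieve replaces $\Lambda_y$ by $s_M(av)(1+O(L/y))$.

Let $\mathcal D(q,b)$ be the discrepancy, in the reduced class $b\bmod q$, of $\xi(p_K)$ restricted to the given interval and class modulo $M$. The class that occurs for the modulus $q$ is a fixed unit times $v^{-1}$. Hence the sieve remainder, averaged over all $v\sim H$, is
\[
\ll\sum_{\substack{q\le R\\(q,M)=1}}\frac1q\sum_{b}|\mathcal D(q,b)|\ll L\Big(\sum_{\substack{q\le R\\(q,M)=1}}\sum_{b}|\mathcal D(q,b)|^2\Big)^{1/2}\ll Y_KL^{-C'}.
\]
The last step is the Barban--Davenport--Halberstam argument: expand in characters, use \eqref{SWxi} for conductors up to a large power of $L$, and use the large sieve for the rest.
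\end{proof}

The remainder of the section proves Theorem~\ref{mean}.

\subsection{Type I sums}
Put $X=HY$, $R=X^{1/10}$ and $z=\exp(L^{1/2})$. Let $\rho$ be the indicator of the \emph{rough} integers, those with no prime factor up to $z$. We may replace $\Lambda$ by $\rho\Lambda$. For arguments above $R$, Vaughan's identity gives
\[
\rho\Lambda=\Lambda^\sharp+\rho\cdot(\mu_{>R}*\Lambda_{>R}*1),\qquad \Lambda^\sharp=\rho\cdot(\mu_{\le R}*\log-\mu_{\le R}*\Lambda_{\le R}*1).
\]
Here $\Lambda^\sharp(n)=\rho(n)\sum_{d\mid n}\lambda_d(n)$, where $\lambda_d(t)\ll L$ is linear in $\log t$ and $d\le R^2$ is rough. The function $\mu\rho$ is the convolution of $\mu$ with the indicator of the $z$-smooth numbers, and the smooth numbers above $R^{1/2}$ have reciprocal sum $O(e^{-c\sqrt L})$. So the prime number theorem gives $\sum_{d\le R}\mu(d)\rho(d)/d\ll L^{-C'}$ and
\begin{equation}\label{typeI}
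\sum_d\frac{\lambda_d(t)}d=\prod_{p\le z}\frac p{p-1}+O(L^{-C'})\qquad(\log t\asymp L).
\end{equation}

Let $a\ne b$ lie in $\cA$, and put $n=(av+A)/E$ and $n'=(bv+A)/E$. Consider $\sum_{v\sim H}F_1(n)F_2(n')$ with $F_1,F_2\in\{\Lambda^\sharp,\Lambda_y\}$. Rough divisors $d\mid n$ and $d'\mid n'$ are coprime, since $0<|A(a-b)|<z$. Such a pair fixes $v$ modulo $dd'\le X^{2/5}$. Fix $v$ modulo $E$ as well, and apply the fundamental lemma with level $X^{1/10}$ and partial summation. In the main term, the condition $(d,d')=1$ can be dropped at a cost $O(HL^{O(1)}/z)$, and then \eqref{typeI} applies.

The primes up to $y$ give the same factor $\mathfrak c(a,b)\ll L$ in all four sums. A prime $y<p\le z$ gives $1+O(p^{-2})$, or $1+O(1/p)$ if it divides $ab(a-b)$. Thus all four sums equal $H(\mathfrak c(a,b)+O(L^2/y))$. The terms $a=b$ are negligible by Shiu's bound \cite{Sh}
\begin{equation}\label{shiu}
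\sum_{v\ll H}\tau_2(av+A)^2\ll HL^3.
\end{equation}
So $\Lambda^\sharp-\Lambda_y$ satisfies the bound of the theorem.

What remains is a sum of $O(L)$ convolutions $g=\alpha*\beta$. Here $\alpha,\beta\ll L$ are supported on rough $n_1\sim U_1$ and $n_2\sim U_2$, with $U_1\ge U_2\ge R$ and $U_1U_2\asymp X/E$. One of $\alpha,\beta$ equals $\mu\rho$ on its interval. For a function $w$ on $\Z$ put
\[
\cB(w)=\sum_{\substack{a,b\in\cA\\(a,b)=1}}\xi_a\bar\xi_b\sum_{n,n'}g(n)\overline{g(n')}\,w\big(b(En-A)-a(En'-A)\big).
\]
The pairs with $(a,b)>1$ form a proportion $O(L/Y_1)$ of all pairs, and are negligible by \eqref{shiu}. It therefore suffices to prove
\begin{equation}\label{goal}
\cB(1_{\{0\}})\ll H|\cA|^2L^{-C-2}.
\end{equation}

\subsection{The major arcs}
Put $Z=L^{2C+K+4}$ and $V=\lfloor Y/Z^2\rfloor$. With $c_q$ the Ramanujan sum, define
\[
\kappa(u)=\frac1V\Big(1-\frac{|u|}V\Big)_+\sum_{q\le Z}c_q(u),\qquad w=1_{\{0\}}-\kappa .
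\]
Then $\|\kappa\|_1\le Z^2$ and $\|\kappa\|_\infty\ll Z^4/Y$. The transform $\hat\kappa$ is a sum of Fej\'er kernels centred at the fractions with denominator at most $Z$. It is $O(1)$ everywhere. It is $1+O(Z^{-2})$ within $Z/Y$ of such a fraction, and $O(Z^{-2})$ outside the set $\mathfrak M$ of points within $Z^3/Y$ of one.

\begin{lemma}\label{major}
We have $\cB(\kappa)\ll H|\cA|^2L^{-C-2}$.
\end{lemma}

\begin{proof}
Each pair $a,b$ contributes $O(HL^{O(1)})$, since each $n$ meets $O(1)$ values of $n'$ and conversely. So we may drop the condition $(a,b)=1$. The sum becomes $\int_0^1\hat\kappa|\Psi|^2$, where
\[
\Psi(\theta)=\sum_{b,n}\bar\xi_bg(n)e\big(\theta b(En-A)\big).
\]
Each frequency occurs $O(L^K)$ times, so $\int_0^1|\Psi|^2\ll|\cA|XL^{K+5}$. This disposes of $\theta\notin\mathfrak M$. We show that $\int_{\mathfrak M}|\Psi|^2\ll XYL^{-C'}$.

Write $\theta=j/q+\lambda$ with $q\le Z$. Remove $e(-\lambda bA)$ by partial summation in $b$, absorb $e(-jbA/q)$ into $\xi_b$, and expand $e(jEbn/q)$ in characters $\chi$ modulo $q$. These steps cost a fixed power of $L$. They leave coefficients $c_n=(\xi'*\alpha\chi*\beta\chi)(n)$, with $\xi'$ bounded by $1$ on $\cA$, supported on $n\asymp X'=XY/E$. Put $H'=Y/(2EZ^3)$. Gallagher's lemma and the Parseval bound for short sums (see the proof of \cite[Lemma 14]{MR}) give
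\[
\int_{|\lambda|\le1/(2H')}\Big|\sum c_ne(\lambda n)\Big|^2d\lambda\ll\frac{X'^2}{H'}\sup_{T\ge X'/H'}\frac1T\int_{-T}^T\Big|\sum c_nn^{-1-it}\Big|^2dt .
\]
So we need the last integral to be $O(TL^{-C'}/X)$ for $T\ge X$. For $T\ge XY$ this is the mean value theorem.

Let $T\le XY$. Factor the polynomial as $\Xi(t)D_1(t)D_2(t)$, where $|\Xi|\le1$ comes from $\xi'$ and $D_1$ from $\mu\rho\chi$. Where $|\Xi|\le L^{-C'}$, apply the mean value theorem to $D_1D_2$. Let $\mathcal T$ be a $1$-spaced set of points with $|\Xi|>L^{-C'}$, and put $j=\lceil\log T/\log Y\rceil\ll L^{1-\eta}$. The coefficients of $\Xi^j$ are at most $(j!)^K$, so the discrete mean value theorem gives $|\mathcal T|\le L^{O(j)}=X^{o(1)}$.

Van der Corput's method gives $\sum_{n\sim U}n^{it}\ll U/(1+|t|)+U^{1-c}$ for $|t|\le U^{20}$. By duality, $\sum_{t\in\mathcal T}|D_2(t)|^2\ll L^3$. Finally, the Vinogradov--Korobov region and Siegel's theorem give $\sum_{n\le U}\mu(n)\chi(n)n^{-it}\ll UL^{-C'}$ for $U\ge R^{1/2}$ and $|t|\le XY$. Convolving with the smooth numbers as before, we get $D_1(t)\ll L^{-C'}$, which completes the proof.
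\end{proof}

\subsection{The determinant graph}
It remains to bound $\cB(w)$. Put
\[
J=\lfloor L^{1/5}\rfloor,\quad k=2\lfloor L^{1/2}\rfloor,\quad \Delta=\frac{J^K|\cA|}Y\gg L^{K/10},\quad \cE=(2^KY)^J,\quad Y'=2^{K+1}|A|Y .
\]
Then $\cE^{1/k}\to1$ and $\cE Y^k=X^{o(1)}$. For squarefree $q$ write $q^+=\prod_{p\mid q}(p+1)$.

A \emph{site} is a primitive vector $P=(P_1,P_2)\in\Z^2$ with $P_2\sim U_2$. Choose $P^*$ with $\det(P,P^*)=1$ and $r_P:=P^*_2/P_2\in[0,1)$. If $Q=jP+j^*P^*$ is a site, then
\begin{equation}\label{strip}
j^*=\det(P,Q),\qquad \tfrac12<j+j^*r_P<2.
\end{equation}
So each value of $\det(P,Q)$ allows at most two sites $Q$.

Let $\mathcal S$ be the set of products of $J$ distinct primes from each $\cP_i$. A \emph{state} is a pair $(P,S)$ with $P$ a site and $S\in\mathcal S$. Its \emph{pads} are the $J^K$ integers $T=S/b$ with $b\in\cA$ and $b\mid S$. Define a Hermitian matrix on states by
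\[
W\big((P,Tb),(Q,Ta)\big)=\xi_a\bar\xi_b\,w\big(Et-A(b-a)\big)
\]
when $a,b\in\cA$ are coprime and $t=\det(P,Q)/T$ is an integer. All other entries are zero. Nonzero entries have $|t|\le Y'$. Put $\mathbf f(P,S)=\alpha(P_1/S)\overline{\beta(P_2)}$.

In a nonzero term of $\cB(w)$ write $n=n_1n_2$, $n'=n_1'n_2'$ and $t=bn-an'$. Since $a\ne b$ and $n,n'$ are rough, we have $0<|t|<z$. Hence $(n_1,n_2')=(n_1',n_2)=1$. Thus $P=(Tbn_1,n_2')$ and $Q=(Tan_1',n_2)$ are sites with $\det(P,Q)=Tt$, for every pad $T$ prime to $ab$. The number of such $T$ is $\prod_i\binom{|\cP_i|-2}{J-1}\gg J^K|\mathcal S|/|\cA|$, independently of $a$ and $b$. Therefore
\begin{equation}\label{lift}
\cB(w)\ll\frac{|\cA|}{J^K|\mathcal S|}\Big|\sum_{\sx,\sy}\mathbf f(\sx)W(\sx,\sy)\overline{\mathbf f(\sy)}\Big| .
\end{equation}

Given a state $(P,S)$ and an index $i$, call $a''\in\cP_{i+1}\cdots\cP_K$ \emph{exceptional} if
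\begin{equation}\label{exc}
\|Aa''(Ta'-\tilde T\tilde a')r_P\|\le2E/Y_i
\end{equation}
for some pads $T,\tilde T$ and some $a',\tilde a'\in\cP_1\cdots\cP_{i-1}$ with $Ta'\ne\tilde T\tilde a'$. Here $\|\cdot\|$ is the distance to $\Z$, and an empty product of sets is $\{1\}$. The state is \emph{good} if:
\begin{itemize}
\item[(G1)] $\|tTr_P\|>Y^{-3/4}$ for every pad $T$ and every integer $1\le t\le Y'Y^{-3/4}$;
\item[(G2)] for each $i$, the exceptional $a''$ satisfy $\sum1/a''\le Y_1^{-1/4}$.
\end{itemize}
Otherwise it is \emph{bad}. If $r_P$ were uniform in $[0,1)$, then (G1) would fail with probability $O(Y^{-1/3})$, and a given $a''$ would be exceptional with probability $Y_i^{-1+o(1)}$. By Markov's inequality, for each $S$ the bad values of $r_P$ have measure $O(Y_1^{-1/4})$. They form $\cE^{O(1)}$ intervals.

We use (G1) as follows. For a good state with pad $T$, consider the lattice $\mathcal L=\{jP+tTP^*\}$. In the coordinates $(t/Y',\,j+tTr_P)$ it has covolume $1/Y'$ and no nonzero vector shorter than $Y^{-3/4}$. So, in a reduced basis, its sites with $|t|\le8Y'$ lie in a box
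\begin{equation}\label{box}
|x_1|\le H_1,\quad|x_2|\le H_2,\qquad H_1H_2\asymp Y',\quad H_1,H_2\gg Y^{1/4}.
\end{equation}

\subsection{Random lines}
An \emph{environment} $\fl$ assigns a line $\fl_p\subset\mathbb F_p^2$ through the origin to every $p\in\bigcup\cP_i$. Write $[P]$ for the line spanned by $P$. A state $(P,S)$ is \emph{active} if $\fl_p=[P]$ for all $p\mid S$. Let $W_\fl$ be $W$ restricted to the good active states and extended by zero.

\begin{lemma}\label{moment}
For a uniformly random environment and any state $\sx$, we have $\Ex\,W_\fl^k(\sx,\sx)\le\big(O(\sqrt{L\Delta})\big)^k$.
\end{lemma}

\begin{proof}
Let $\mathcal H_p$ have an orthonormal basis $e_l$ indexed by the lines modulo $p$, and put $\Omega_p=(p+1)^{-1/2}\sum_le_l$. The operator $\mathbf W=\bigoplus_\fl W_\fl$ acts on
\[
\bigoplus_{(P,S)\text{ good}}\ \bigotimes_{p\nmid S}\mathcal H_p .
\]
Its block from $\sy=(Q,Ta)$ to $\sx=(P,Tb)$ is $W(\sx,\sy)$ times the following map: pair each factor $p\mid b$ with $e_{[P]}$, insert $e_{[Q]}$ at each $p\mid a$, and leave the other factors alone.

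For good $\sx$, the expectation conditional on $\sx$ being active is $\langle\mathbf W^k\Omega,\Omega\rangle$, where $\Omega=\bigotimes\Omega_p$ lies in the summand of $\sx$. Grade tensors by the number of factors lying in $\Omega_p^\perp$. Each application of $\mathbf W$ raises this degree by at most $K$. So it suffices to show that the compression of $\mathbf W$ to degree at most $kK$ has norm $O(\sqrt{L\Delta})$.

Embed $\mathcal H_p$ isometrically in $\mathbb Ce_*\oplus\mathcal H_p$ by sending $\Omega_p$ to a new unit vector $e_*$ and fixing $\Omega_p^\perp$. The adjoint sends $e_l+(p+1)^{-1/2}e_*$ to $e_l$. Our operator is therefore a compression of the following matrix. Its indices are pairs $(\sx,\fm)$, where $\sx=(P,S)$ is good and the \emph{memory} $\fm$ assigns lines to at most $kK$ primes not dividing $S$. The entry between $((P,Tb),\fm)$ and $((Q,Ta),\fm')$ vanishes unless
\begin{itemize}
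\item $\fm$ and $\fm'$ agree away from $ab$;
\item $\fm(p)=[Q]$ for each $p\mid a$ at which $\fm$ is defined;
\item $\fm'(p)=[P]$ for each $p\mid b$ at which $\fm'$ is defined.
\end{itemize}
It then equals $W(\sx,\sy)(a_*^+b_*^+)^{-1/2}$. Here $a_*$ is the product of the primes of $a$ at which $\fm$ is undefined, and $b_*$ is defined likewise from $\fm'$.

\emph{Entries with $a_*=a$ and $b_*=b$.} Here $\fm=\fm'$. These entries form a direct sum of principal submatrices of $(W(\sx,\sy)/\sqrt{a^+b^+})$. Each state has $J^K$ pads, so the norm is at most $J^K\max_T\|W_T\|$, where $W_T$ is the part with pad $T$, indexed by pairs $(P,b)$. Dropping the condition $(a,b)=1$ changes $W_T$ by a matrix whose absolute row and column sums are $O(Z^2/Y_1)$.

The matrix $W_T$ preserves the lattice $\mathcal L$ and changes the slope $P_1/P_2$ by at most $TY'/U_2^2$. Cut the slopes into intervals of this length. Up to a factor $3$, we may restrict to one lattice and two adjacent intervals, and hence to a box \eqref{box}. There the quadratic form at a vector $\phi$ is
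\[
\int_0^1\hat w(\theta)\sum_{P,Q}\phi_\theta(P)\overline{\phi_\theta(Q)}\,e\Big(\frac{E\theta\det(P,Q)}T\Big)d\theta,\qquad \phi_\theta(P)=\sum_b\frac{\phi(P,b)\bar\xi_be(-A\theta b)}{\sqrt{b^+}} .
\]
By Parseval, $\int_0^1\|\phi_\theta\|^2d\theta\le\|\phi\|^2/Y$.

Choose a reduced fraction with $q\le Y/Z$ and $|E\theta-j/q|\le Z/(qY)$. In the box, $\det(P,Q)/T=\pm(x_1x_2'-x_2x_1')$. So the inner matrix is a submatrix of a tensor product of two matrices $(e(\pm E\theta xx'))$ with $|x|\le H_1$ and $|x'|\le H_2$. By Vinogradov's bilinear estimate its norm is $O((Y'/q+H_1+H_2+q)L)$. This is $O(Y'EL/Z)$ if $q>Z/E$. If $q\le Z/E$, then $\hat w(\theta)\ll Z^{-2}$ and we use the trivial bound $O(Y')$. These entries therefore have norm $O(J^K|A|EL/Z)=O(1)$.

\emph{The other entries.} We take absolute values and treat the kernels $1_{\{0\}}$ and $\kappa$ separately. By symmetry we may suppose $a_*\ne a$. By Cauchy's inequality the norm is at most $\sqrt{R_1R_2}$, where $R_1$ bounds the row sums of $|W|/a_*$ over entries with $a_*\ne a$, and $R_2$ bounds the column sums of $|W|/b_*$ over all entries. A row and a triple $(b,a,Q)$ allow at most $2^K$ memories $\fm'$. So the entries with $a_*=a$ add $O(\Delta)$ to a row sum for $1_{\{0\}}$, and $O(\Delta Z^2)$ for $\kappa$. By symmetry, $R_2\ll R_1+\Delta$ and $R_2\ll R_1+\Delta Z^2$ in the two cases. Note also that $\sum_a1/a_*\le(kK+1)^K$.

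For $\kappa$, the site $Q$ lies in the box \eqref{box} and on a prescribed line modulo a prime $p\nmid T$. There are $O(Y'/p+Y'Y^{-1/4})$ such sites. Thus $R_1\ll L^{O(1)}Y_1^{-1/4}$, and the norm is $o(1)$.

For $1_{\{0\}}$, let $p\in\cP_i$ be the largest prime of $a$ in the memory. Write $a=a'pa''$ as in \eqref{exc}, so that $a''\mid a_*$. By (G2), the exceptional $a''$ contribute $L^{O(1)}Y_1^{-1/4}$ to $R_1$. Now fix $p$, in at most $kK$ ways, and a nonexceptional $a''$. Writing $Q=jP+j^*P^*$, we have
\[
Ej^*=A(S-Ta'pa'').
\]
So $j^*$ lies in a fixed nonzero class modulo $p$, and the condition $[Q]=\fm(p)$ fixes $j$ modulo $p$. Take two solutions, subtract their inequalities \eqref{strip}, and multiply by $E/p$. The result is \eqref{exc}, so $Ta'=\tilde T\tilde a'$. As $a'$ is prime to $S$, the pair $(T,a')$ is unique. Hence $R_1\ll kK\sum1/a''\ll L$, and the norm is $O(\sqrt{L\Delta})$.
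\end{proof}

\subsection{Returning to the integers}
Let $\fl^0$ be the environment with $\fl^0_p=\{Q:p\mid Q_1\}$. The vector $\mathbf f$ is supported on states that are active in $\fl^0$ and have $0<P_1\le2SU_1$.

\begin{lemma}\label{equi}
Fix $S$ and write $\sx=(P,S)$. Let $\Phi(P,\fl)$ be either $W_\fl^k(\sx,\sx)$ or
\[
1_{\sx\text{ bad and active}}\sum_{\sy\text{ active}}|W(\sx,\sy)|.
\]
Summing over the sites with $0<P_1\le2SU_1$, we have $\sum_P\Phi(P,\fl^0)=\sum_P\Ex\,\Phi(P,\fl)+O(X^{19/20})$.
\end{lemma}

\begin{proof}
By comparing slopes, a site within $k$ steps of $P$ is $Q=jP+j^*P^*$ with $|j|,|j^*|\le\cE^2$. In these coordinates the entries of $W$ do not depend on $P$, and $r_Q$ is, modulo $1$, a ratio of two fixed linear forms in $(P_2,P_2^*)$. So the signs of $\cE^{O(1)}$ affine functions of $(P_2,P_2^*)$ decide which of these vectors are sites and which states on them are good. They cut the plane into $\cE^{O(1)}$ convex cells.

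On a cell, $\Phi$ is a sum over $Y^{O(k)}$ paths with fixed weights of size at most $2^k$. A path is either never active, or active exactly when $\fl_p$ is a prescribed line in the basis $P,P^*$ for all $p\mid q$. Here $q=X^{o(1)}$ is squarefree. This event has probability $1/q^+$, and for $\fl^0$ it prescribes $[P_1:P_1^*]$ modulo $q$. So it suffices to show that the number of $P$ in a cell for which the matrix $(P,P^*)$ has a given reduction in $\mathrm{SL}_2(\Z/q)$ is independent of that reduction, up to $O(X^{9/10+o(1)})$.

Write $(s,d)=(P_2,P_2^*)$, and let $(x_0,x_0^*)$ be the prescribed top row. For a coprime pair $(s,d)$ in the prescribed class, $P_1$ runs over one class modulo $qs$. With $q_1=(q,s)$, this class is given by
\[
P_1\equiv x_0\pmod{q/q_1},\qquad P_1\equiv(1+x_0^*s)\,d^{-1}\pmod{q_1s}.
\]
Fix $s$. Weil's bound for incomplete Kloosterman sums gives $\sum_de(jP_1/(qs))\ll(j,qs)^{1/2}(qs)^{1/2+o(1)}$. By the Erd\H os--Tur\'an inequality, the required number is
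\[
\frac{2SU_1}q\sum_{(s,d)}\frac1s+O(qU_2^{5/3}).
\]
By M\"obius inversion, the sum over coprime pairs in a convex cell is independent of their primitive class modulo $q$, up to $O(L)$. Since $U_1\ll X^{9/10}$ and $U_2\ll X^{1/2}$, the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mean}]
For each $S$ there are $O(U_2^2Y_1^{-1/4})$ bad pairs $(P_2,P_2^*)$, each with $O(SU_1/U_2)$ values of $P_1$. For the second function in Lemma~\ref{equi} we have $\Ex\,\Phi\ll\Delta Z^2/S$. Hence the terms with a bad state contribute $O(|\mathcal S|X)$ to the sum in \eqref{lift}.

The other terms give $\langle W_0\bar{\mathbf f},\bar{\mathbf f}\rangle$, where $W_0=W_{\fl^0}$. The matrix $W_0^k$ is positive semidefinite and has $\cE^{O(1)}$ nonzero entries in each row. The spectral theorem and Jensen's inequality therefore give
\[
|\langle W_0\bar{\mathbf f},\bar{\mathbf f}\rangle|^k\le\|\mathbf f\|^{2k-2}\langle W_0^k\bar{\mathbf f},\bar{\mathbf f}\rangle\le\|\mathbf f\|^{2k-2}\cE^{O(1)}\sum_\sx|\mathbf f(\sx)|^2W_0^k(\sx,\sx).
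\]
By Lemmas~\ref{moment} and~\ref{equi}, the last sum is at most $\cE^{O(1)}X(O(\sqrt{L\Delta}))^k$. Also $\|\mathbf f\|^2\ll L^2|\mathcal S|X$. Taking $k$th roots and using \eqref{lift}, we obtain
\[
\cB(w)\ll|\cA|J^{-K}XL^{5/2}\Delta^{1/2}=H|\cA|^2L^{5/2}\Delta^{-1/2}\ll H|\cA|^2L^{-C-2}.
\]
With Lemma~\ref{major}, this proves \eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

\subsection{Set-up}
We return to the notation of Section~\ref{s2}. Let $C_1$ be large in terms of $C$. Fix an admissible pair $(d,u)$ with $d\le L^{C_1}$, and let $T$ be as in Lemma~\ref{target}. Put $x=N/(Bd)$. Let $\cN$ be the set of $n\le x$ with $n\equiv u\pmod M$ all of whose prime factors split. Let $b(n)$ be the indicator of $\Sigma(n)\cap T\ne\emptyset$. Define
\[
\bP(\Phi)=\sum_{n\in\cN}\Phi(n)\Lambda(Bdn+A),\qquad \bS(\Phi)=\sum_{n\in\cN}\Phi(n)s_M(n).
\]
Write $h/|T|=L^{\tau'}$ and $\cM=(x/M)L^{\vartheta(\tau')-1}$.

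\begin{proposition}\label{piece}
We have
\begin{enumerate}
\item[(a)] $\bS(b)=\cM L^{o(1)}$;
\item[(b)] $\bP(b)=(1+o(1))\bS(b)$;
\item[(c)] $\bP(b)=\dfrac{2\,\fS x}{\sigma M\sqrt{\pi L}}(1+O(L^{-c}))$ if $h\le L^{(\log2)/2-\varepsilon}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main}]
Discarding the primes below $NL^{-C'}$ and the higher prime powers, we have
\[
L\,\pi_f(N)=(1+O(L^{-1/2}))\sum_{(d,u)}\bP(b)+O(NL^{1-C'}).
\]
By Rankin's trick, the integers $dn$ with $d>L^{C_1}$ contribute $O(NL^{1-C_1/3})$, both here and to the sum in (1). By (a) and \eqref{sigma}, this is negligible when $C_1$ is large. Summing (b) gives (1), since $s_M(dn)=s_M(n)$. Summing (c) and using \eqref{sigma} gives (2).

For (3), note that $L^{\vartheta(\tau)}\le L^{\vartheta(\tau')}\le2|\Sigma(d)|L^{\vartheta(\tau)}$. So it suffices to show that
\[
\sum_{(d,u)}\frac{|\Sigma(d)|}{dM}=\prod_{p\mid M}\int_{\cV_p}|\Sigma(p^{v_p(n)})|\,dn\le\sigma L^{o(1)}.
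\]
If $p\nmid D$, the integrand is at most $2$. If $p\mid D$, the integral is $O(1)$, and $\sigma_p\gg1$ by Lemma~\ref{local} because $p\nmid m$. Since $O(1)^{\omega(M)}=L^{o(1)}$, the bound follows.
\end{proof}

\subsection{An upper bound sieve}

\begin{lemma}\label{upper}
Let $\phi(n)=\prod_{p\mid n}\phi(p)$ with $0\le\phi(p)\le1$, and let $0\le s\le1$. Then
\[
\bP(\phi b)+\bS(\phi b)\le\frac x{ML^{1-o(1)}}\Big(\frac{|T|}h\Big)^s\exp\Big(2^s\sum_{p\le x\text{ split}}\frac{\phi(p)}p\Big).
\]
For $s=0$, the same bound holds with $1$ in place of $b$.
\end{lemma}

\begin{proof}
Apart from $O(xL^{-C'})$ integers, we have $n=n'q$ with $q\nmid n'$ prime and $q>x^{1/(\log L)^2}$. Fix $n'$ and put $t=x/n'$. If $b(n)=1$, a prime ideal over $q$ has one of at most $\min(h,2^{\omega(n')}|T|)$ images in $\widetilde G$. Without this condition it has one of at most $h$.

Consider the ideals $\mathfrak a$ of norm at most $t$ with one given image. There are $tL^{o(1)}/|\widetilde G|$ of them. For $p\nmid Mn'$, the disjoint conditions $p\mid\Nm\mathfrak a$ and $p\mid Bdn'\Nm\mathfrak a+A$ have densities $(1+(\frac Dp))/p+O(p^{-2})$ and $1/p+O(p^{-2})$. The level of distribution is $t^c$, by Landau's bound $\sum_{\Nm\mathfrak a\le t}\psi(\mathfrak a)\ll(|D|\Nm\mathfrak f)^{O(1)}t^{1/2}$ for nonprincipal characters modulo $\mathfrak f$. A similar sieve on ideals is used in \cite{BF}.

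The upper bound sieve and Siegel's theorem leave at most $tL^{-1+o(1)}/|\widetilde G|$ primes $q$. At most $tL^{-2+o(1)}/|\widetilde G|$ of these have $Bdn'q+A$ prime. Now use $\min(1,\lambda)\le\lambda^s$ and $s_M(n)=L^{o(1)}$, and sum over $n'$.
\end{proof}

By Siegel's theorem, the split primes up to $t$ have reciprocal sum $\frac12\log\log t+o(\log L)$. So the upper bound in Proposition~\ref{piece}(a) is the case $\phi=1$.

\subsection{Random sums in the class group}

\begin{lemma}\label{poisson}
Let $T_0$ be a nonempty subset of a genus $\Gamma$, and let $(g_1,\dots,g_k)$ be uniform in $G^k$ subject to $\sum g_i\in\Gamma$. Let $r$ count the choices of signs with $g_1\pm g_2\pm\dots\pm g_k\in T_0$, and put $\lambda=2^{k-1}|T_0|/|2G|$. Then
\[
\Ex\,r=\lambda,\qquad\Ex(r-\lambda)^2\le\lambda,\qquad\Pr(r>0)\ge\tfrac12\min(1,\lambda).
\]
Moreover, for $j\ge1$,
\[
\Ex\,r(r-1)\cdots(r-j)\le\lambda^{j+1}+O_j\Big(\lambda(1+\lambda)^j\big((1-2^{-j})^k+|G[2]|2^{-k}\big)\Big).
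\]
\end{lemma}

\begin{proof}
Sign changes preserve the law of the $g_i$, and $g=\sum g_i$ is uniform on $\Gamma$. So $\Ex\,r=\lambda$, and in a factorial moment we may take the first choice of signs to be all plus. The elements $y_i=2g_i$, $i\ge2$, are uniform in $2G$ and independent of each other and of $g$. The other signed sums are $g-y_I$, where $y_I=\sum_{i\in I}y_i$ and $\emptyset\ne I\subset\{2,\dots,k\}$.

Thus the factorial moment is $\lambda$ times the expected number of tuples $(I_1,\dots,I_j)$ of distinct nonempty sets with every $y_{I_l}\in g-T_0$, given that $g\in T_0$. The set $g-T_0$ has density $\varrho=2^{1-k}\lambda$ in $2G$. For $j=1$ the moment is at most $\lambda^2$. This gives the variance bound, and Cauchy's inequality gives the bound for $\Pr(r>0)$.

Call $I_l$ \emph{new} if it is not in the Boolean ring generated by the earlier sets. A new set contains an element outside the earlier sets, or splits one of their cells. In both cases $y_{I_l}$ is uniform and independent of the earlier sums. A set that is not new has $O_j(1)$ possibilities. A tuple with $i$ new sets has probability at most $\varrho^i$, so the tuples with $i=j$ contribute at most $\lambda^j$.

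Let $i<j$. Membership in the new sets defines a map $\{2,\dots,k\}\to\{0,1\}^i$. The maps that are not onto contribute $O_j((2^i-1)^{k-1}\varrho^i)$, which is acceptable. If the map is onto, take a set $I$ of the tuple that is not new. It corresponds to a function $\{0,1\}^i\to\{0,1\}$ that vanishes at the origin and is neither zero nor a coordinate. Such a function is not affine, so one of its mixed second differences is $\pm1$ or $\pm2$.

Add $y,-y,-y,y$ to four variables with the corresponding patterns, where $y\in2G$ is uniform. This fixes the new sums and moves $y_I$ by $\pm y$ or $\pm2y$. So $y_I\in g-T_0$ has conditional probability at most $|G[2]|\varrho$. These tuples contribute $O_j(\lambda^i|G[2]|\varrho)$, as required.
\end{proof}

Let $\eta=1/(20K)$ with $K$ large and fixed. Write $n\in\cN$ as $n_0n_1$, where $n_1$ is composed of the prime factors above $\exp(L^\eta)$. We discard the $O(xL^{-C'})$ integers for which $n_1$ is $1$ or is not squarefree. Put $k=\omega(n_1)$ and $T_0=T+\Sigma(n_0)\subset\Gamma_{u/n_0}$. Define $r(n)$ and $\lambda(n)$ as in Lemma~\ref{poisson}, using the classes $g_p$ with $p\mid n_1$. Since $T_0=-T_0$, these are well defined, and $b(n)=1_{r(n)>0}$.

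\begin{lemma}\label{model}
Let $\Phi\ll L^{O(1)}$ be a function of $n_0$, $k$ and $r$. Let $\Ex\,\Phi$ be its average over the random $r$ of Lemma~\ref{poisson}. Then $\bS(\Phi)=\bS(\Ex\,\Phi)+O(xL^{-C'})$.
\end{lemma}

\begin{proof}
Cut the range of the large primes into intervals of ratio $1+L^{-C'}$. Only $O(xL^{2-C'})$ integers have two prime factors in one interval, or have intervals that do not decide whether $n\le x$. Also $s_M(n)=s_M(n_0)+O(L^{-C'})$.

Fix $n_0$ and $k$ distinct intervals. By \eqref{SW}, the tuples of degree one prime ideals with norms in these intervals are equidistributed in $\widetilde G^k$, with relative error $O(L^{-C'})$. Each $n_1$ comes from $2^k$ tuples. The condition $n\equiv u\pmod M$ selects a coset of a subgroup of $\widetilde G^k$. By the description of $\widetilde G$ in Section~\ref{s2}, this coset projects uniformly onto $\{(g_i):\sum g_i\in\Gamma_{u/n_0}\}$.
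\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{piece}\textup{(a)}]
Let $s$ attain the minimum defining $\vartheta(\tau')$. Put $\alpha=2^{s-1}$ and $k=\lfloor\alpha\log L\rfloor$, and take $n_0=1$. Choose $k-1$ split primes in $(\exp(L^\eta),x^{1/(2k)}]$, and then a last prime in the class modulo $M$ that makes $n\equiv u$. This prime splits automatically. By Stirling's formula we obtain at least $(x/M)L^{\alpha-\alpha s\log2-1-O(\eta)}$ elements of $\cN$.

For these, $\lambda=L^{\alpha\log2-\tau'+o(1)}$. The exponent $\alpha\log2-\tau'$ is the derivative of $2^{s-1}-s\tau'$ at its minimum on $[0,1]$, so $\min(1,\lambda)=\lambda^sL^{o(1)}$. Lemmas~\ref{poisson} and~\ref{model} give $\bS(b)\ge\cM L^{-O(\eta)}$, and $\eta$ is arbitrarily small.
\end{proof}

\subsection{Passing from the genus to one form}

\begin{proof}[Proof of Proposition~\ref{piece}\textup{(b)}]
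Fix a large $R$, and then an even $j$ with $R^j/(j+1)!\le R^{-2}/2$. Define
\[
\Phi^-=\sum_{i=1}^{j}(-1)^{i-1}\binom ri,\quad\Phi^+=\Phi^-+\binom r{j+1}\qquad\text{if }\lambda\le R,
\]
\[
\Phi^-=1-(r/\lambda-1)^2,\quad\Phi^+=1\qquad\text{if }\lambda>R.
\]
Then $\Phi^-\le b\le\Phi^+$, by Bonferroni's inequalities in the first case. If $k\ge\frac1{10}\log L$ and $N$ is large, Lemma~\ref{poisson} gives
\begin{equation}\label{gap}
\Ex(\Phi^+-\Phi^-)\le R^{-1}\min(1,\lambda)\le2R^{-1}\Pr(r>0).
\end{equation}

Let $C_2$ be large in terms of $C$. Let $\mathbf t$ be the indicator of the marked $n$ with $\frac1{10}\log L\le k\le C_2\log L$. We claim that
\begin{equation}\label{atyp}
\bP((1-\mathbf t)b)+\bS((1-\mathbf t)b)\ll\cM L^{-\eta/3}.
\end{equation}
Only $O(xL^{1-C_2\log2})$ integers have $k>C_2\log L$. For the integers with no prime factor in $I_i$, apply Lemma~\ref{upper} with $\phi=0$ on $I_i$ and $\phi=1$ elsewhere. This saves $L^{\eta/2-o(1)}$. For $k<\frac1{10}\log L$, take $\phi=1/2$ above $\exp(L^\eta)$ and $\phi=1$ below. This saves $L^{(1-\eta)/4-o(1)}$ and loses $L^{(\log2)/10}$. So \eqref{atyp} holds.

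By orthogonality of the characters $\psi$ of $G$,
\[
r(n)=\frac{2^{k-1}}h\sum_\psi\Big(\sum_{g\in T_0}\bar\psi(g)\Big)\prod_{p\mid n_1}\Re\psi(g_p).
\]
Hence, for $k$ in our range, $\Phi^\pm$ is a sum of $O_j(h^{j+1})$ functions of the form
\[
c(n_0,k)\,\mu^2(n_1)\prod_{p\mid n_1}\xi(p),\qquad c(n_0,k)\ll_jL^{(j+1)C_2}.
\]
Here $\xi(p)$ vanishes at inert primes and is a product of values $\Re\psi(g_p)$ at split primes. So it is an average of functions $\frac12\sum_{\Nm\mathfrak p=p}\psi(\mathfrak p)$. If the conductor of $\chi$ has a prime factor not dividing $M$, then $\psi\cdot(\chi\circ\Nm)$ is ramified there. Thus \eqref{SW} gives \eqref{SWxi}.

After normalization, each of these functions factors as Proposition~\ref{transfer} requires. Their number and size do not depend on $K$. Choosing $K$ large in terms of $C$ and $j$, we get
\begin{equation}\label{compare}
\bP(\mathbf t\Phi^\pm)=\bS(\mathbf t\Phi^\pm)+O(\cM/L).
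\end{equation}
It follows that
\[
|\bP(\mathbf tb)-\bS(\mathbf tb)|\le\bS(\mathbf t(\Phi^+-\Phi^-))+O(\cM/L)\le2R^{-1}\bS(b)+O(\cM/L).
\]
For the last step we dropped the marking by positivity and used Lemma~\ref{model} and \eqref{gap}. Since $R$ is arbitrary, (b) follows from (a) and \eqref{atyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{piece}\textup{(c)}]
We may assume that $\varepsilon$ is small and that $\eta\le\varepsilon$. Now $\cM=x/(M\sqrt L)$. Raise the lower limit for $k$ in the definition of $\mathbf t$ to $(\frac12-\varepsilon)\log L$. Apply Lemma~\ref{upper} with $s=0$, taking $\phi=1-\varepsilon$ above $\exp(L^\eta)$ and $\phi=1$ below. Since
\[
-\tfrac\varepsilon2(1-\eta)-(\tfrac12-\varepsilon)\log(1-\varepsilon)<0,
\]
the argument for \eqref{atyp} gives $\bP(1-\mathbf t)+\bS(1-\mathbf t)\ll\cM L^{-c}$.

On the support of $\mathbf t$ we have $\lambda\ge2^{k-1}/h\ge L^{\varepsilon/4}$. Use \eqref{compare} with $\Phi^+=1$ and $\Phi^-=1-(r/\lambda-1)^2$. Lemmas~\ref{poisson} and~\ref{model} then give $\bP(b)=\bS(1)+O(\cM L^{-c})$.

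To evaluate $\bS(1)$, detect $n\equiv u$ by characters modulo $M$ and apply Lemma~\ref{SD}. The principal character and $(\frac D\cdot)$ have $\kappa=1/2$, and they contribute equally because $(\frac Du)=1$. All other characters have $\kappa=0$. The Euler factors are $(1-1/p)^{-3/2}$ for $p\mid M$. For $p\nmid M$ they are $(1-1/p)^{-1/2}$ if $p$ splits and $(1-2/p)(1-1/p)^{-3/2}$ if $p$ is inert. Their product is $\fS/\sigma=L^{o(1)}$ by Lemma~\ref{local}, so
\[
\bS(1)=\frac{2\,\fS x}{\sigma M\sqrt{\pi L}}\big(1+O(L^{-1/3})\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{norm}}\label{s5}

\subsection{Reduction to ray classes}
After rescaling, the $\omega_i$ lie in the maximal order $\mathcal O$. We identify $\bx$ with $\sum x_i\omega_i$. Choose $E\ge1$ such that $A=E\alpha$ is an integer and $EF=c_1\Nm$ has integer coefficients. Let $M_0$ be a positive multiple of $2AE$, the discriminant of $\mathcal K$, the index of $\sum\Z\omega_i$ in $\mathcal O$, the modulus of $\cX$, and the numerator and denominator of $c_1$.

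Remove from $\cX$ the vectors with $(F+\alpha,M_0)>1$. This loses finitely many primes. Apart from primitivity at primes $p\nmid M_0$, membership of $\cX$ now depends only on the class modulo $M_0^3\mathcal O$. Let $G$ be the narrow ray class group modulo $M_0^3$. For squarefree $n$ prime to $M_0$, let $\Sigma(n)\subset G$ be the set of classes of ideals of norm $n$.

Write a positive value of $EF$ as $dn$, where $d$ collects the prime powers $p^j$ with $p\mid M_0$ or $j\ge2$. The possible $d$ satisfy $\sum_{d>t}1/d\ll t^{-1/3}$, so we may assume $d\le L^9$. Fix $d$, and put $M=dM_0^2$ and $x=EN/d$. If $\bx\in\cX$ and $EF(\bx)=dn$, then the part $\mathfrak a$ of the ideal $(\bx)$ prime to $M$ has norm $n$. Let $T_d\subset G$ be the set of classes of all ideals $\mathfrak a$ that arise in this way, for any $n$.

We claim that, for squarefree $n$ prime to $M$,
\begin{equation}\label{crit}
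dn\in EF(\cX)\iff\Sigma(n)\cap T_d\ne\emptyset .
\end{equation}
One direction is the definition. For the other, let $\gamma\mathfrak a$ be an integral ideal of norm $n$, where $\mathfrak a$ comes from $\bx\in\cX$ and $\gamma\equiv1\pmod{M_0^3}$ is totally positive. Then $\gamma\bx$ is integral, congruent to $\bx$ modulo $M_0^3\mathcal O$, and satisfies $EF(\gamma\bx)=dn$. At primes dividing $d$ it has the same valuations as $\bx$. No rational prime $p\nmid M$ divides it, since $n$ is squarefree and $r\ge2$. So $\gamma\bx\in\cX$, which proves \eqref{crit}.

\subsection{Counting the primes}
The set $\Sigma(p)$ depends only on the Frobenius class of $p$ in the normal closure of the ray class fields. Let $\cP$ be the set of $p\nmid M_0$ with $\Sigma(p)\ne\emptyset$. It is a finite union of Frobenius classes and has density $\delta$. Let $G_0$ be generated by the sets $\Sigma(p)-\Sigma(p)$. Let $\cN$ be the set of squarefree $n\le x$ prime to $M$ and composed of primes of $\cP$.

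For $n\in\cN$, the set $\Sigma(n)$ lies in one coset $\bar\Sigma(n)$ of $G_0$. The $|G|$-fold sum of a set containing $0$ is the subgroup it generates. So $\Sigma(n)=\bar\Sigma(n)$ if $n$ has at least $|G|$ prime factors in each Frobenius class of $\cP$.

The $n$ that lack these factors, or are unmarked, contribute $O(xL^{\delta-1-c})$, whether weighted by $\Lambda((dn+A)/E)$ or by $s_M(n)$. To see this, argue as in Lemma~\ref{upper}, applying the ordinary sieve to $q(dn'q+A)$. This bounds the sums with an extra weight $\phi$ by
\[
xL^{-1+o(1)}\exp\Big(\sum_{p\in\cP,\ p\le x}\frac{\phi(p)}p\Big).
\]
Now take $\phi=0$ on one $I_i$, or $\phi=1/2$ on one Frobenius class, and $\phi=1$ elsewhere.

We may therefore replace the condition in \eqref{crit} by $\bar\Sigma(n)\cap T_d\ne\emptyset$. The norm modulo $M_0^3$ is trivial on $G_0$, so the new condition still makes $(dn+A)/E$ an integer prime to $M$. Split $n$ into the classes modulo $M$ with this property, and detect the new condition by the characters $\psi$ of $G/G_0$.

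The function $\xi(p)=1_{p\in\cP}\,\psi(\bar\Sigma(p))$ is a class function of Frobenius. By Brauer induction it is a fixed combination of sums $\sum_{\Nm\mathfrak p=p}\psi'(\mathfrak p)$, with fields and characters $\psi'$ unramified outside $M_0$. So \eqref{SW} gives \eqref{SWxi}. By Proposition~\ref{transfer},
\[
\sum_{\substack{n\in\cN\\dn\in EF(\cX)}}\Lambda\Big(\frac{dn+A}E\Big)=\sum_{\substack{n\in\cN\\\bar\Sigma(n)\cap T_d\ne\emptyset}}s_M(n)+O(xL^{\delta-1-c}).
\]

Expand the right side in the characters $\psi$ and apply Lemma~\ref{SD}. The trivial character has $\kappa=\delta$. Every other character has $\Re\kappa<\delta$, because the primes of degree one generate $G$. The Euler products are $O(d^{o(1)})$. The sum is therefore $(c_d+O(L^{-c}))xL^{\delta-1}$, where
\[
c_d=\frac{|T_d+G_0|\,s_M(1)}{|G|\,\Gamma(\delta)}\prod_p\Big(1-\frac1p\Big)^\delta\Big(1+1_{p\in\cP,\ p\nmid M}\,\frac{p-1}{p(p-2)}\Big)\ll d^{o(1)}.
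\]
Summing over $d$ and dividing by $L$ gives the theorem, with $c_0=E\sum_dc_d/d$. The hypothesis with $q=M_0$ shows that some $T_d$ is nonempty, so $c_0>0$.\qed

\section{Local conditions}\label{s6}

We finish with the facts about $\sigma_p$ used above. The exception at $2$ is the obstruction found in \cite{FHRSS}.

\begin{lemma}\label{local}
\begin{enumerate}
\item The set $\cV_p$ is a union of classes modulo $p^{2v_p(D)+v_p(m)+1}$. If $\sigma_p=0$, then $\pi_f(N)$ counts no prime other than $p$.
\item If $p\nmid M$, then $\sigma_p=1-1/p$ for split $p$ and $\sigma_p=1-2/p$ for inert $p$. Thus the product $\fS$ converges, and it vanishes only if some $\sigma_p$ does.
\item Let $p\nmid m$. Then $\sigma_p=0$ if $p\mid(A,B)$, or if $p=2\nmid AB$ and $D\equiv5\pmod8$. Otherwise $\sigma_p\gg1$, with an absolute constant.
\item If $p\mid m$ and $p\nmid2BD\ell(\ell-A)$, then $\sigma_p>0$.
\end{enumerate}
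\end{lemma}

\begin{proof}
At a primitive vector, some partial derivative of $f$ has valuation at most $v_p(D)$. Hensel's lemma gives the first claim of (1). So $\sigma_p=0$ means that $\cV_p$ is empty, and then every prime counted is divisible by $p$.

If $p\nmid2D$, the primitive values of $f$ fill $\Z_p$ when $p$ splits and $\Z_p^\times$ when $p$ is inert. This gives (2) and (4).

For (3), recall that $f$ has a nontrivial zero modulo $2$ exactly when $D\not\equiv5\pmod8$. The two vanishing cases follow. In the other cases, let $a=f(\mathbf w)$ be a unit value. The primitive values are stable under multiplication by squares of units. If $p\mid AB$, every unit value lies in $\cV_p$. If $p\ge5$, at most one of the $(p-1)/2$ classes $at^2$ is excluded. If $p=3\nmid D$, every unit is a value and at most one class is excluded.

In the remaining cases $p\le3$, $p\nmid AB$, and $f$ has a nontrivial zero $\bx$ modulo $p$. The polynomial $t\mapsto f(\bx+pt\mathbf w)$ has second difference $2p^2a$, so one of its values has valuation $1$, $2$ or $3$. The multiples of this value by squares of units lie in $\cV_p$ and have measure $\gg1$.
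\end{proof}

\begin{thebibliography}{FHRSS25}

\bibitem[BF12]{BF} J. Bourgain and E. Fuchs. On representation of integers by binary quadratic forms. \emph{Int. Math. Res. Not.}, 2012(24):5505--5553.

\bibitem[BG06]{BG} V. Blomer and A. Granville. Estimates for representation numbers of quadratic forms. \emph{Duke Math. J.}, 135:261--302, 2006.

\bibitem[Cas78]{Ca} J. W. S. Cassels. \emph{Rational Quadratic Forms}. Academic Press, 1978.

\bibitem[EH78]{EH} P. Erd\H os and R. R. Hall. Some new results in probabilistic group theory. \emph{Comment. Math. Helv.}, 53:448--457, 1978.

\bibitem[ER65]{ER} P. Erd\H os and A. R\'enyi. Probabilistic methods in group theory. \emph{J. Analyse Math.}, 14:127--138, 1965.

\bibitem[FHRSS25]{FHRSS} E. Fuchs, C. Hsu, J. Rickards, D. Schindler and K. E. Stange. Primes represented by shifted quadratic forms: on primitivity and congruence classes. arXiv:2504.20289.

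\bibitem[Gol70]{Go} L. J. Goldstein. A generalization of the Siegel--Walfisz theorem. \emph{Trans. Amer. Math. Soc.}, 149:417--429, 1970.

\bibitem[HR21]{HR} H. A. Helfgott and M. Radziwi\l\l. Expansion, divisibility and parity. arXiv:2103.06853.

\bibitem[Hug26]{Hu} S. D. Hughes. Two-point Chowla and multiplicative functions at shifted primes. arXiv:2612.15815.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski. \emph{Analytic Number Theory}. Amer. Math. Soc., 2004.

\bibitem[Iwa72]{Iw72} H. Iwaniec. Primes of the type $\phi(x,y)+A$ where $\phi$ is a quadratic form. \emph{Acta Arith.}, 21:203--234, 1972.

\bibitem[Iwa74]{Iw74} H. Iwaniec. Primes represented by quadratic polynomials in two variables. \emph{Acta Arith.}, 24:435--459, 1973/74.

\bibitem[JLL26]{JLL} Y. Jiang, Y.-K. Lau and G. L\"u. An asymptotic formula for primes of the form $u^2+v^2+1$. arXiv:2611.12467.

\bibitem[Kou19]{Ko} D. Koukoulopoulos. \emph{The Distribution of Prime Numbers}. Amer. Math. Soc., 2019.

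\bibitem[LWW26]{LWW} G. L\"u, Z. Wang and J. Wu. On the Hardy--Littlewood--Chowla conjecture. arXiv:2610.20242.

\bibitem[Mit56]{Mi} T. Mitsui. Generalized prime number theorem. \emph{Japan. J. Math.}, 26:1--42, 1956.

\bibitem[MR16]{MR} K. Matom\"aki and M. Radziwi\l\l. Multiplicative functions in short intervals. \emph{Ann. of Math.}, 183:1015--1056, 2016.

\bibitem[Odo75]{Od} R. W. K. Odoni. On norms of integers in a full module of an algebraic number field and the distribution of values of binary integral quadratic forms. \emph{Mathematika}, 22:108--111, 1975.

\bibitem[Ope26]{OAI} OpenAI. The Poisson--Dirichlet law for prime predecessors. Preprint, github.com/openai/math, 2026.

\bibitem[Pil23]{Pi} C. Pilatte. Improved bounds for the two-point logarithmic Chowla conjecture. arXiv:2310.19357.

\bibitem[Sar07]{Sa} P. Sarnak. Letter to J. Lagarias, 2007.

\bibitem[Shi80]{Sh} P. Shiu. A Brun--Titchmarsh theorem for multiplicative functions. \emph{J. Reine Angew. Math.}, 313:161--170, 1980.

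\end{thebibliography}

\end{document}
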